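# Fully Dynamic Bin Packing in Three Lemmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berndt, Jansen and Klein showed that an asymptotically $(1+\varepsilon)$-optimal bin packing can be maintained under insertions and deletions with worst-case migration factor $O(\varepsilon^{-4}\log\frac1\varepsilon)$. We give a short proof of their theorem, which also saves a factor $1/\varepsilon$. With a larger additive term, the same three lemmas give migration factor $O(1/\varepsilon)$, which is optimal.

## 1. Introduction

Starting from the empty set, items with sizes in $(0,1]$ are inserted and deleted one at a time. After each update, the current set $I$ must be packed into bins of capacity 1. We write $v(X)$ for the *volume* (total size) of a set $X$ of items, and $\mathrm{OPT}(X)$ for the least number of bins that hold it.

The *size of an update* is the size of the inserted or deleted item. An algorithm has *migration factor* $\gamma$ if, in every update of size $s$, the items it moves between bins have volume at most $\gamma s$ [10]. No amortization is allowed. An update *changes* a bin if the bin gains or loses an item.

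### Previous results

Ivković and Lloyd [6] introduced the fully dynamic problem and achieved asymptotic ratio $5/4$, under a different measure of repacking. For insertions only, Epstein and Levin [2] achieved ratio $1+\varepsilon$ with migration exponential in $1/\varepsilon$. Jansen and Klein [7] reduced the migration to $O(\varepsilon^{-4})$.

The main theorem of Berndt, Jansen and Klein [1] allows deletions. Their algorithm:

- uses $(1+\varepsilon)\mathrm{OPT}(I)+O(\varepsilon^{-1}\log\frac1\varepsilon)$ bins;
- has migration factor $O(\varepsilon^{-4}\log\frac1\varepsilon)$;
- repacks items from $O(\varepsilon^{-3}\log\frac1\varepsilon)$ bins per update;
- runs in time polynomial in $1/\varepsilon$ and the number $n$ of items.

They also proved that migration $\Omega(1/\varepsilon)$ is necessary. To our knowledge, theirs is the only proof of this theorem and the best worst-case bound known. *Amortized* migration $O(1/\varepsilon)$ is achievable with additive term $O(\varepsilon^{-2})$ [3], but this gives no bound for an individual update.

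### Results

**Theorem 1.** *For every $\varepsilon\in(0,\frac12]$ there is a deterministic fully dynamic algorithm that always uses at most $(1+\varepsilon)\mathrm{OPT}(I)+O(\varepsilon^{-1}\log\frac1\varepsilon)$ bins and has migration factor $O(\varepsilon^{-3}\log\frac1\varepsilon)$. Each update changes $O(\varepsilon^{-3}\log\frac1\varepsilon)$ bins and takes time polynomial in $n$ and $1/\varepsilon$.*

This contains the main theorem of [1]. A short additional argument closes the gap to their lower bound.

**Theorem 2.** *With additive term $O(\varepsilon^{-2}\log\frac1\varepsilon)$, the same holds with migration factor $O(1/\varepsilon)$.*

We count arithmetic on item sizes at unit cost, and we do not try to optimize the polynomial running time.

### What is simpler

For large items, [1] maintains a dynamic rounding and a coupled pair of LP and ILP solutions, and imports the improvement theorem of [7]. We maintain only the packing. Lemma 1 shows that *every* packing that is far from optimal can be improved by repacking a few bins.

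To combine large and small items, [1] uses queues of bins with varying capacities, a reserve of "heap bins", a potential function and a "heap equation". We replace these by one volume threshold (Lemma 3). The largest small items, up to that volume, go wherever there is room beside the large items. The rest are packed separately.

Several ingredients are borrowed:

- The grouping in Lemma 1 follows [4, 8].
- Mixing in a small fraction of a good LP solution is an idea of [7]. We apply it directly to the bins, using the standard sparsity of polytope vertices.
- Lemma 2 streamlines an idea of [1]: keep the small items sorted, with occasional buffer bins.
- Bundling tiny items goes back to [5].
- Spreading a rebuild over many updates, as in Theorem 2, is a standard technique [9].

### Conventions and the one external tool

We assume that $q=1/\varepsilon$ is a power of two with $q\ge16$, and prove ratio $1+16\varepsilon$. Rescaling $\varepsilon$ then gives the theorems. Put
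$$m=q\log_2 q,\qquad K=4qm .$$
An item or update is *large* if its size exceeds $\varepsilon$, and *small* otherwise. The set of current large items is $L$.

We use the classical offline solver for the configuration LP. Suppose that $n$ large items have at most $m$ distinct sizes, and let the vector $a$ count the items of each size. A *pattern* is a count vector whose items fit in one bin.

**Fact** (Karmarkar and Karp [8]; see also [11, §4.6]). *In deterministic time polynomial in $n$ and $q$, one can find weights $x_P\ge0$ on the patterns, at most $m$ of them nonzero, such that $\sum_P x_PP\ge a$ and $|x|:=\sum_P x_P$ exceeds the optimal number of bins by at most 1.*

The Fact matters only for the running time, since any optimal basic solution of the LP has these properties.

## 2. Large items: local improvement

The *excess* of a packing of $L$ into $N$ bins, some possibly empty, is
$$D=N-(1+4\varepsilon)\mathrm{OPT}(L).$$

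**Lemma 1.** *Given any packing of $L$, in polynomial time we can either*

1. *certify that $D\le 6m$, or*
2. *find a set $S$ of at most $K$ bins and a packing of their items into at most $|S|-m$ bins.*

**Proof.** *Round.* For $0\le j<\log_2q$, let $L_j$ be the set of items with sizes in $(2^{-j-1},2^{-j}]$. Sort $L_j$ by non-increasing size and cut it into at most $q$ groups of $\lceil\varepsilon|L_j|\rceil$ items, the last possibly smaller. Round every size up to the largest size in its group. At most $m$ sizes remain.

In an optimal packing of $L$, each rounded group other than the first of its class can take the places of the preceding group. The first group of $L_j$, packed $2^j$ items to a bin, needs at most $\lceil\varepsilon|L_j|2^{-j}\rceil\le2\varepsilon v(L_j)+1$ bins. So the Fact, applied to the count vector $a$ of the rounded items, gives $x$ with
$$|x|\le \mathrm{OPT}(L)+2\varepsilon v(L)+\log_2q+1\le(1+2\varepsilon)\mathrm{OPT}(L)+m .$$

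If $N-|x|<\varepsilon N+4m$, then $(1-\varepsilon)N<(1+2\varepsilon)\mathrm{OPT}(L)+5m$. Since $\varepsilon\le\frac1{16}$, this gives $D\le6m$, which is outcome 1. Otherwise put
$$\lambda=\frac{4m}{N-|x|},\qquad\text{so that}\quad 0<\lambda\le1\quad\text{and}\quad\lambda N\le K .$$

*Sample.* Let $a_b$ count the rounded items of bin $b$, so that $\sum_b a_b=a$. The polytope
$$\Big\{z\in[0,1]^N:\ \sum_b z_ba_b=\lambda a,\ \ \sum_b z_b=\lambda N\Big\}$$
contains $(\lambda,\dots,\lambda)$. Compute a vertex $z$ by linear programming. There are at most $m+1$ equations, so at most $m+1$ coordinates of $z$ are fractional. Hence $S=\{b:z_b=1\}$ satisfies
$$\lambda N-m-1\le|S|\le K,\qquad \sum_{b\in S}a_b\le\lambda a .$$

*Repack.* Take $\lceil\lambda x_P\rceil$ bins of each pattern $P$. Their patterns sum to at least $\lambda a$, so they hold all the items of $S$. Their number is at most
$$\lambda|x|+m=\lambda N-3m\le|S|-m. \qquad\blacksquare$$

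## 3. Small items: a tape

Order items by non-increasing size, breaking ties by arrival time. A *run* is a set of items that are consecutive in this order.

**Lemma 2.** *Fix $c>0$. Under insertions and deletions, a set of items of size at most $\varepsilon c$ can be kept partitioned into cells so that:*

- **(a)** *each cell holds volume at most $c$;*
- **(b)** *a run of volume $y$ meets at most $(1+3\varepsilon)y/c+3$ cells;*
- **(c)** *an update of size $s$ changes the contents of $O(q)$ cells, and the items that change cell have volume $O(qs)$.*

**Proof.** Lay the items end to end, in order, on the *tape* $[0,\infty)$. The *position* of an item is its left endpoint. The cells are half-open intervals that partition the tape, each of length at most $u=(1-\varepsilon)c$. An item belongs to the cell that contains its position.

A cell is *full* if its length is $u$, and *short* otherwise. Initially all cells are full. We maintain one invariant:

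> Between any two short cells there are at least $q$ full cells.

A cell holds volume at most $u+\varepsilon c=c$, which proves (a).

An interval of length $y$ contains at most $y/u$ full cells, hence at most $\varepsilon y/u+1$ short cells. It meets at most two further cells. As $(1+\varepsilon)/(1-\varepsilon)\le1+3\varepsilon$, this proves (b).

Now insert or delete an item of size $s$ whose position is in cell $C$. The earlier items stay in place. The later items, *all of size at most $s$*, slide right or left by $s$.

Let the *window* consist of the cells after $C$, up to and including the $(2q+1)$-st full one. By the invariant, it contains at most three short cells. We change its total length by $s$ as follows.

- *Insertion.* Lengthen the short cells of the window by $s$ in total, none beyond length $u$. If all are full and an amount $r>0$ remains, create a cell of length $r$ after the $q$-th cell of the window.
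- *Deletion.* Shorten the short cells of the window by $s$ in total, discarding those that reach length 0. If none is left and an amount $r>0$ remains, shorten the $(q+1)$-st cell of the window by $r$.

Here $r\le s<u$. The invariant survives, because a new short cell has $q$ full cells directly on each side, and no other step destroys a full cell.

The cells up to $C$ stay in place, and the cells after the window slide with their items. So only $C$ and the $O(q)$ cells of the window change their contents.

Each cell endpoint moves by at most $s$ relative to the sliding items, and a discarded cell had length at most $s$. So an item that changes cell is a sliding item whose position was within $s$ of one of $O(q)$ endpoints. Sliding items have size at most $s$, so those near any one endpoint have volume at most $3s$. This proves (c).

Finally, the cells beyond the last item hold nothing. We reset them to length $u$ after each update and do not store them. Only $O(n+1)$ cells are stored, so an update takes polynomial time. $\blacksquare$

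## 4. Combining large and small items

A *host algorithm* maintains a packing of $L$ into $N$ bins, called *hosts*, some possibly empty. It ignores small items and small updates. It *touches* a host when it opens it, closes it, or puts a large item into it.

**Lemma 3.** *Every host algorithm extends, with polynomial overhead, to an algorithm for all items with the following properties.*

- **(a)** *It uses at most $\max\{N,\ (1+16\varepsilon)\mathrm{OPT}(I)+4\}$ bins.*
- **(b)** *A small update of size $s$ moves volume $O(qs)$ and changes $O(q)$ bins.*
- **(c)** *A large update that touches $k$ hosts and changes $N$ by $d$ in absolute value moves volume $O(k+1)$ and changes $O(qk+q^2(d+1))$ bins.*

**Proof.** Call an item *tiny* if its size is at most $\varepsilon^2$. For bookkeeping, we run Lemma 2 twice. The *coarse tape* has $c=1$ and carries all small items. The *fine tape* has $c=\varepsilon$ and carries all tiny items. The fine tape serves only to keep the number of changed bins small.

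**The packing.** Put
$$T=(1-8\varepsilon)N-v(L).$$
A small item is a *guest* if its right endpoint on the coarse tape is at most $T$. Let $G$ be the set of guests and $F$ the set of the other small items. Both are runs.

Each coarse cell that meets $F$ gets a bin of its own, which holds the cell's items from $F$.

The guests go into the hosts, in *parcels* of size at most $\varepsilon$. A guest that is not tiny is a parcel by itself. The guests in one fine cell, if there are any, form one parcel. We identify that parcel with its cell and count its size as exactly $\varepsilon$. By Lemma 2(a), it can gain and lose items without overfilling its host.

**There is always room.** If $G\ne\emptyset$, then $N\ge1$ and $v(G)\le T\le N$. By Lemma 2(b), the large items and the parcels have total size at most
$$v(L)+(1+3\varepsilon)v(G)+3\varepsilon\ \le\ (1-8\varepsilon)N+3\varepsilon N+3\varepsilon\ \le\ (1-2\varepsilon)N .$$
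So, however the parcels have been placed so far, some host has free space at least $2\varepsilon$.

**The update rule.**

1. For a small update, update the tapes. For a large update, run the host algorithm and evict all parcels from the hosts it touches.
2. Recompute $T$, the guests and the parcels. Every surviving parcel that was not evicted stays in its host.
3. Place the evicted and new parcels. To do so, pick a host with free space at least $2\varepsilon$, and add parcels until none remain or its free space is below $\varepsilon$. Repeat as needed.

In step 3, every chosen host except the last receives parcels of total size more than $\varepsilon$.

**Proof of (a).** If $F=\emptyset$, only the hosts are used. Otherwise $v(G)>T-\varepsilon$. By Lemma 2(b), the number of bins is then at most
$$\frac{v(L)+v(G)+\varepsilon}{1-8\varepsilon}+(1+3\varepsilon)v(F)+3\ \le\ (1+16\varepsilon)\,v(I)+4 ,$$
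and $v(I)\le\mathrm{OPT}(I)$.

For the remaining parts, say that an item *switches* if it passes between $G$ and $F$. A small item moves only if it switches, changes cell on a tape, or lies in an evicted parcel.

**Proof of (b).** Here $T$ is fixed and nothing is evicted. An item switches only if its right endpoint slides across $T$. Sliding items have size at most $s$ and slide by $s$, so the switching items form a run of volume at most $2s$. With Lemma 2(c), the moved volume is $O(qs)$.

Since $2s\le2\varepsilon$, this run meets $O(1)$ cells of each tape and has at most $2q$ items that are not tiny. With Lemma 2(c), only $O(q)$ coarse cells and parcels are affected in all. Each accounts for at most one changed bin.

**Proof of (c).** Here the tapes are fixed and $T$ changes by at most $d+1$, where $d\le k$. Three kinds of items move.

- The moved large items end in touched hosts. They have volume at most $k$, so there are at most $qk$ of them.
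- The evicted parcels have total size at most $k$.
- The switching items form a run of volume at most $d+2$. By Lemma 2(b), they lie in $O(d+1)$ coarse cells and in parcels of total size $O(d+1)$. Each parcel has size more than $\varepsilon^2$, so there are $O(q^2(d+1))$ such parcels.

The moved volume is therefore at most $2k+d+2=O(k+1)$.

The changed bins are among the $k$ touched hosts, the at most $qk+1$ hosts that lose a large item, the $O(q^2(d+1))$ bins of switching items, and the hosts chosen in step 3. That step places total size $O(k+1)$, so it chooses $O(q(k+1))$ hosts. $\blacksquare$

## 5. Proof of Theorem 1

Use the following host algorithm.

> Put an inserted large item into a new host, or remove a deleted large item from its host. Then apply Lemma 1 once. In outcome 2, repack the items of $S$ into all but two of the hosts of $S$, and close those two.

We claim that $D\le6m$ after every update. Initially $D=0$. An insertion raises $N$ by 1 and does not lower $\mathrm{OPT}(L)$. A deletion leaves $N$ unchanged and lowers $\mathrm{OPT}(L)$ by at most 1. In both cases $D$ rises by at most 2. Then either Lemma 1 certifies $D\le6m$, or closing two hosts lowers $D$ by 2. The claim follows by induction.

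Now apply Lemma 3. Since $\mathrm{OPT}(L)\le\mathrm{OPT}(I)$, the number of bins is at most
$$(1+16\varepsilon)\mathrm{OPT}(I)+6m .$$

Small updates are covered by Lemma 3(b). A large update has $k\le K+1$ and $d\le2$, so it moves volume $O(K)$ and changes $O(qK)$ bins. Its size exceeds $1/q$, so the migration factor is also $O(qK)=O(\varepsilon^{-3}\log\frac1\varepsilon)$. There are $O(n+m)$ hosts, so every step takes polynomial time. $\blacksquare$

**Remark.** The paper [1] also counts *shifting moves*, each of which moves one large item or one bundle of small items. Its bound $O(\varepsilon^{-4}\log\frac1\varepsilon)$ holds here too. A large update moves $O(qK)$ large items, $O(q^2K)$ evicted parcels and $O(q^2)$ bundles of switching items. A small update moves items between $O(q^2)$ pairs of bins.

## 6. Proof of Theorem 2

Lemma 1 saves $m$ bins, and Section 5 used only two of them. We now use the whole saving and spread the repacking over many updates.

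**The host algorithm.** Divide the large updates into *phases*. A phase ends with the update that brings the total size of its updates to at least $m/8$. This total is therefore less than $m/8+1$.

At the start of a phase, apply Lemma 1 and write a list of tasks. In outcome 1 the list is empty. In outcome 2 it has at most $2K$ tasks, in this order:

- for each bin of the new packing, open a host and move into it those items of that bin that are still present;
- for each host of $S$, close it.

Handle a large update of size $s$ as follows.

1. Remove a deleted item from its host. Pack an inserted item by Next Fit: put it into the last host opened for an insertion in this phase if it fits there, and into a new host otherwise.
2. Perform the next $\lceil64qs\rceil$ tasks, or all remaining tasks if there are fewer.

Since $64q\cdot m/8=2K$, the list is finished by the end of the phase. The hosts of $S$ receive no large items during the phase, so they hold none when they are closed.

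**Migration.** As $qs>1$, the update touches $k\le\lceil64qs\rceil+1=O(qs)$ hosts. By Lemma 3(c), it moves volume $O(qs)$ and changes $O(q^3)$ bins. Together with Lemma 3(b), this gives migration factor $O(q)$.

**Number of bins.** Let $X$ and $Y$ be the sets of large items inserted and deleted so far in the current phase. Any two consecutive Next Fit hosts together received volume more than 1, so the insertions opened at most $2v(X)+1$ hosts. For the same reason $\mathrm{OPT}(Y)\le2v(Y)+1$, so $\mathrm{OPT}(L)$ has dropped by at most $2v(Y)+1$. Apart from the tasks, $D$ has therefore risen by at most
$$(2v(X)+1)+2\,(2v(Y)+1)\ \le\ 4(m/8+1)+3\ \le\ m .$$

By induction, $D\le7m$ at the start of every phase. Indeed, in outcome 1 the phase starts with $D\le6m$. In outcome 2 the completed tasks lower $N$ by at least $m$, which cancels the rise.

Within a phase the tasks open at most $K$ hosts, so $D\le8m+K$ at all times. By Lemma 3(a), the number of bins is at most
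$$(1+16\varepsilon)\mathrm{OPT}(I)+8m+K ,$$
and $8m+K=O(\varepsilon^{-2}\log\frac1\varepsilon)$. Every step again takes polynomial time. $\blacksquare$

We do not know whether the migration factor of Theorem 2 and the additive term of Theorem 1 can be achieved together.
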